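\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Variational Estimates for Harmonic Functions\\ beyond Dini Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u\geq0$ be harmonic on a domain $D\subset\mathbb R^d$ with Green function $G$ and Martin kernel $k$. We prove that
\[
\int_D|\nabla u(z)|\,|\nabla G(z)|\,k(z,\xi)\dd z
\]
is finite for a dense set of $\xi\in\partial D$ if $D$ is an NTA domain. If $D$ is Lipschitz, this set has dimension $d-1$ in every boundary ball. On a Denjoy domain the integral may diverge for all $\xi$. This answers two questions of M\"uller and Riegler. Without the factor $|\nabla G|$ one obtains Jones' variational integral, for which we show that the $C^{1,\mathrm{Dini}}$ hypothesis in a theorem of Fromherz cannot be relaxed to any non-Dini modulus of continuity.
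\end{abstract}

\section{Introduction}
Bourgain \cite{B1,B2} proved that a nonnegative harmonic function on the unit disk has finite radial variation at a set of points of dimension one. By an example of Rudin \cite{Ru}, this set can have length zero. Havin and Mozolyako \cite{HM} extended Bourgain's theorem to $C^2$ domains in $\mathbb R^d$. On Lipschitz domains, existence of such points was shown in \cite{MR2}, and the lower bound $(d-1)/2$ for their dimension in \cite{FMR}.

Fix a pole $z_0\in D$. Let $G=G(\cdot,z_0)$ be the Green function, $\omega=\omega^{z_0}$ harmonic measure, $k$ the Martin kernel normalized at $z_0$, and $\delta(z)=\operatorname{dist}(z,\partial D)$. \textit{Jones' variational integral} is
\begin{equation}\label{V}
V(\xi,u):=\int_D|\nabla u(z)|\,k(z,\xi)\dd z .
\end{equation}
It is usually written with the Poisson kernel $p(z,\xi)=p(z_0,\xi)k(z,\xi)$. We use $k$ because, unlike $p$, it is defined and positive at every boundary point of a Lipschitz domain. A set is \textit{ultradense} in a $(d-1)$-dimensional boundary if it has Hausdorff dimension $d-1$ in each ball centered on that boundary.

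M\"uller and Riegler \cite{MR1} confirmed Jones' conjecture that on the ball $V(\xi,u)<\infty$ for some $\xi$. The closest predecessor of our work is the paper of Fromherz \cite{F}, whose main theorem states that $\{V<\infty\}$ is ultradense on $C^{1,\mathrm{Dini}}$ domains. On Lipschitz domains he considers a weighted variant $V_{\mathrm{Lip}}$ (see \eqref{VLip}) and the \textit{conical variations}
\begin{equation}\label{cone}
\int_{\{z\in D:\ |z-\xi|<a\delta(z)\}}|\nabla u(z)|\,\delta(z)^{1-d}\dd z,\qquad a>1 .
\end{equation}
For these he obtains the dimension bound $d-2+\gamma$, with $\gamma=\gamma(D)\in(0,1]$.

On rough domains $V$ has a competitor, which is conformally invariant in the plane:
\[
V_G(\xi,u):=\int_D|\nabla u(z)|\,|\nabla G(z)|\,k(z,\xi)\dd z .
\]
On $C^{1,\mathrm{Dini}}$ domains $|\nabla G|\sim1$ near the boundary, so $V$ and $V_G$ are finite at the same points. M\"uller and Riegler showed that $V_G$ is finite somewhere on bounded simply connected planar domains. They asked whether this remains true on NTA domains, noting that the Lipschitz case was open \cite[Open Problem 3]{MR1}. They asked the same for general planar domains, and for Denjoy domains in particular \cite[Open Problem 2]{MR1}. Our main theorem answers the first question.

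\begin{theorem}\label{T1}
Let $D\subset\mathbb R^d$, $d\ge2$, be a bounded NTA domain and let $u\geq0$ be harmonic on $D$. There is $\xi\in\partial D$ with
\[
V_G(\xi,u)\leq C(D,z_0)\,u(z_0).
\]
The set of points at which $V_G$ and all the integrals \eqref{cone} are finite has dimension at least $d-2+\alpha$ in every ball centered on $\partial D$, where $\alpha=\alpha(D)>0$. If $D$ is Lipschitz, or more generally chord-arc, this set is ultradense.
\end{theorem}

Since $|\nabla u|$ is subharmonic, the conical variation controls the variation along nontangential segments. Hence the bounds of \cite{FMR} and \cite{F} improve to the optimal value $d-1$. We do not determine the optimal dimension on a general NTA domain.

Jones' integral itself carries over to Lipschitz domains once the Poisson kernel is averaged. Set
\[
\bar p(z,\xi):=\frac{\omega^z(\Delta)}{\mathcal H^{d-1}(\Delta)},\qquad \Delta=\partial D\cap B(\xi,|z-\xi|/2).
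\]
On $C^{1,\mathrm{Dini}}$ domains $\bar p\sim p$. Call $\xi$ a \textit{Hopf point} if $G/\delta$ stays bounded below as one approaches $\xi$ nontangentially.

\begin{theorem}\label{T2}
Let $D$ be a bounded Lipschitz domain and let $u\geq0$ be harmonic on $D$.
\begin{enumerate}
\item $\int_D|\nabla u(z)|\,\bar p(z,\xi)\dd z<\infty$ on an ultradense set.
\item If $D$ is star-shaped, then $V_{\mathrm{Lip}}(\xi,u)<\infty$ on an ultradense set.
\item If the boundary points that are not Hopf points form a set of dimension less than $d-1$, then $V(\xi,u)<\infty$ on an ultradense set. This applies to domains satisfying only the interior Dini condition, and to all convex domains.
\end{enumerate}
\end{theorem}

Each of parts 1 and 3 contains the main theorem of \cite{F}. In part 3 some hypothesis is necessary, even for $C^1$ domains. Let $\eta$ be continuous, increasing and concave with $\eta(0)=0$. A $C^1$ domain is of class $C^{1,\eta}$ if its unit normal has modulus of continuity $O(\eta)$.

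\begin{theorem}\label{T3}
Suppose that $\int_0^1\eta(t)\dd t/t=\infty$. For each $d\geq2$ there are a bounded $C^{1,\eta}$ domain $D\subset\mathbb R^d$ and a positive harmonic function $u\in C(\overline D)$ such that $V(\xi,u)=\infty$ for every $\xi\in\partial D$.
\end{theorem}

Thus $V$ is finite somewhere, for all $C^{1,\eta}$ domains and all $u$, if and only if $\eta$ is a Dini function. Finally, Theorem \ref{T1} does not extend to arbitrary domains: the planar question of M\"uller and Riegler has a negative answer.

\begin{theorem}\label{T4}
There are a closed set $E\subset\mathbb R$ of positive length, a pole $z_0\in D=\mathbb C\setminus E$ and a bounded positive harmonic function $u$ on $D$ such that
\[
\int_D|\nabla u|\,|\nabla G|\,h\dd z=\infty
\]
for every positive harmonic function $h$ on $D$. In particular, $V_G(\cdot,u)=\infty$ on the whole Martin boundary.
\end{theorem}

We keep the idea of \cite{B2,HM}, also used in \cite{F}, of perturbing harmonic measure by mean-zero kernels built from $\nabla u/|\nabla u|$. Instead of composing these kernels scale by scale, we solve a single Fredholm equation. This needs neither star-shapedness nor a semigroup. Both counterexamples exploit that two harmonic functions need not have a common point of finite variation, a phenomenon related to Jones' complete bounded holomorphic curves \cite{J}.

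\medskip
\textbf{Plan of the paper:} Section \ref{prel} collects kernel estimates and Section \ref{main} contains the main lemma. Theorems \ref{T1} and \ref{T2} are deduced in Sections \ref{pf1} and \ref{pf2}. The examples of Theorems \ref{T3} and \ref{T4} are constructed in Sections \ref{dini} and \ref{denjoy}.

\section{Preliminaries}\label{prel}
In Sections \ref{prel}--\ref{pf2}, $D$ is a bounded NTA domain of diameter $1$. That is, it satisfies the interior and exterior corkscrew conditions and the Harnack chain condition of \cite{JK}. It is \textit{chord-arc} if in addition $\partial D$ is Ahlfors regular of dimension $d-1$. Implicit constants depend on $D$ and $z_0$.

Put $g:=\min(G,1)$, and let $\hat x$ be a boundary point nearest to $x$. For $\xi\in\partial D$ and $0<r\leq1$, let $A_r(\xi)\in D$ satisfy $|A_r(\xi)-\xi|\leq r$ and $\delta(A_r(\xi))\gtrsim r$. For $x\in\overline D$ and $r\geq\delta(x)$ we abbreviate $\omega(x,r):=\omega(B(x,2r))$. The quasihyperbolic distance is $\rho(x,z):=\inf_\gamma\int_\gamma\mathrm ds/\delta$, and
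\[
r(x,z):=|x-z|+\delta(x)+\delta(z).
\]
We use the following known facts, with constants $M\geq1$ and $\alpha\in(0,1]$.
\begin{itemize}
\item[(N1)] Any two points are joined by a $\rho$-geodesic, and
\[
\rho(x,z)\leq M\log\frac{r(x,z)^2}{\delta(x)\delta(z)}.
\]
\item[(N2)] $\omega(x,r)\sim\omega(x',r')$ if $|x-x'|\lesssim r\sim r'$. Moreover $g(z)\sim\delta(z)^{2-d}\omega(z,\delta(z))$, and hence $g(A_r(\xi))\sim r^{2-d}\omega(\xi,r)$.
\item[(N3)] $g(y)\lesssim(\delta(y)/r)^\alpha g(A_r(\xi))$ if $|y-\xi|\lesssim r$.
\item[(N4)] $D$ is regular for the Dirichlet problem, $k$ is continuous on $D\times\partial D$, and $\mathrm d\omega^z=k(z,\cdot)\dd\omega$. Every harmonic $u\geq0$ equals $\int k(\cdot,\xi)\dd\mu(\xi)$ for a measure $\mu\geq0$ of mass $u(z_0)$, its \textit{Martin measure}. With $r=|z-\xi|$,
\[
k(z,\xi)\sim\frac{g(z)}{g(A_r(\xi))\,\omega(\xi,r)}.
\]
\item[(N5)] There is $c>0$ such that for $|\xi-\xi'|\leq c|z-\xi|$,
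\[
|k(z,\xi')-k(z,\xi)|\lesssim\Big(\frac{|\xi-\xi'|}{|z-\xi|}\Big)^{\alpha}k(z,\xi).
\]
\end{itemize}
For (N1) see \cite{GO}. For the rest see \cite[Sections 4, 5 and 7]{JK} or \cite{PT}. The size estimate in (N4) is the change of pole formula $k(A_r(\xi),\xi)\sim1/\omega(\xi,r)$, combined with the boundary Harnack principle for $k(\cdot,\xi)$ and $G$ along $\partial B(\xi,r)$. Property (N5) is the H\"older continuity of $G(z,\cdot)/G(z_0,\cdot)$ up to the boundary. We also use the bound $|\nabla v|\leq d\,v/\delta$ for harmonic $v\geq0$.

For $s>0$ define
\[
K_s(z,\xi):=\Big(\frac{\delta(z)}{|z-\xi|}\Big)^s\frac1{\omega(\xi,|z-\xi|)} .
\]
By (N3) and (N4), $k\lesssim K_\alpha$.

\begin{lemma}\label{ints}
Let $s>0$, $x\in D$ and $r\geq\delta(x)$. Then
\[
\int_{\partial D}K_s(x,\xi)\dd\omega(\xi)\lesssim_s1,\qquad
\int_{D\cap B(x,r)}g\,\delta^{s-2}\dd z\lesssim_s r^s\omega(x,r).
\]
\end{lemma}
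\begin{proof}
By (N2), the annulus $|x-\xi|\sim2^j\delta(x)$ contributes $O(2^{-js})$ to the first integral. In the second we substitute $g\delta^{s-2}\sim\delta^{s-d}\omega(B(z,2\delta(z)))$. By Fubini's theorem it is then at most a constant times
\[
\int_{B(x,5r)}\int_{|z-\zeta|<4r}|z-\zeta|^{s-d}\dd z\dd\omega(\zeta)\lesssim_s r^s\omega(x,r).\qedhere
\]
\end{proof}

The main lemma is based on the symmetric kernel
\[
R(x,z):=\int_{\partial D}k(x,\xi)k(z,\xi)\dd\omega(\xi).
\]
It is harmonic in each variable, and $R(z_0,z)=1$.

\begin{lemma}\label{schur}
Let $\beta:=\alpha/(8M)$. Then
\[
\Lambda:=\sup_{x\in D}\ \delta(x)\int_D|\nabla_x\nabla_zR(x,z)|\,e^{\beta\rho(x,z)}\frac{g(z)}{\delta(z)}\dd z<\infty .
\]
\end{lemma}
\begin{proof}
Write $r=r(x,z)$ and $m=\omega(x,r)\sim\omega(z,r)$. We first show that
\begin{equation}\label{oneder}
\delta(x)|\nabla_xR(x,z)|\lesssim(\delta(x)/r)^{\alpha/2}/m .
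\end{equation}
If $\delta(x)\geq r/10$, this follows from $\delta(x)|\nabla_xR|\lesssim R\leq\sup_\xi k(x,\xi)\lesssim1/m$. Otherwise $|z-\hat x|\sim r$, so $k(z,\hat x)\lesssim1/m$. Since $\int\nabla_xk(x,\xi)\dd\omega(\xi)=0$,
\[
\delta(x)|\nabla_xR(x,z)|\lesssim\int_{\partial D}k(x,\xi)\,|k(z,\xi)-k(z,\hat x)|\dd\omega(\xi).
\]
Note that $|\xi-\hat x|\leq2|x-\xi|$. Where $|\xi-\hat x|\leq c|z-\hat x|$, (N5) bounds the integrand by a constant times
\[
K_\alpha(x,\xi)\,(|x-\xi|/r)^{\alpha/2}/m=K_{\alpha/2}(x,\xi)\,(\delta(x)/r)^{\alpha/2}/m .
\]
Elsewhere $|x-\xi|\gtrsim r$. There the same bound holds for $k(x,\xi)k(z,\hat x)$, while $k(x,\xi)k(z,\xi)\lesssim(\delta(x)/r)^\alpha k(z,\xi)/m$. Integration and Lemma \ref{ints} give \eqref{oneder}.

Apply the interior gradient estimate to $\nabla_xR(x,\cdot)$ on $B(z,\delta(z)/2)$. Then exchange the roles of $x$ and $z$ and take the geometric mean of the two bounds. This yields
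\[
\delta(x)\delta(z)|\nabla_x\nabla_zR|\lesssim\big(\delta(x)\delta(z)/r^2\big)^{\alpha/4}/m .
\]
By (N1), the expression in the lemma is therefore at most a constant times
\[
\int_D\Big(\frac{\delta(x)}{r(x,z)^2}\Big)^{\alpha/8}\frac{g(z)\,\delta(z)^{\alpha/8-2}}{\omega(x,r(x,z))}\dd z .
\]
By Lemma \ref{ints}, the region $r(x,z)\sim2^j\delta(x)$, $j\geq0$, contributes $O(2^{-j\alpha/8})$.
\end{proof}

\section{The Main Lemma}\label{main}
\begin{lemma}[Main Lemma]\label{ML}
Let $u\geq0$ be harmonic on $D$ and let $0<\varepsilon\leq\beta$. There is a positive harmonic function $h$ on $D$ with
\[
h(z_0)=1,\qquad|\nabla h|\leq\varepsilon\frac h\delta,\qquad\int_D|\nabla u|\,h\,\frac g\delta\dd z\leq\frac\Lambda\varepsilon\,u(z_0).
\]
\end{lemma}
\begin{proof}
Let $\sigma=\nabla u/|\nabla u|$, with $\sigma=0$ where $\nabla u=0$, and let $t=\varepsilon/\Lambda$. Fix a nonempty compact set $E\subset D$. For $\phi\in C(E)$ put
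\[
T\phi(x):=\int_E\phi(z)\,\langle\sigma(z),\nabla_zR(x,z)\rangle\frac{g(z)}{\delta(z)}\dd z,\qquad x\in D .
\]
The function $T\phi$ is harmonic on $D$ and vanishes at $z_0$. As an operator on $C(E)$, $T$ is compact.

\textbf{Step 1: an a priori bound.} Suppose that $h=c-tTh$ on $D$ for some $c\in\mathbb R$, and set
\[
h^*(x):=\max_{z\in E}e^{-\beta\rho(x,z)}|h(z)| .
\]
We claim that
\begin{equation}\label{apriori}
|\nabla h|\leq\varepsilon h^*/\delta\quad\text{and}\quad h^*\leq|h|\qquad\text{on }D .
\end{equation}
The first inequality is Lemma \ref{schur}. For the second, fix $x$, let $z\in E$ attain the maximum in $h^*(x)$, and put $L=\rho(x,z)$. Let $(y_\tau)_{0\leq\tau\leq L}$ be a geodesic from $z$ to $x$, parametrized by $\rho$-length. By the triangle inequality,
\[
h^*(y_\tau)\leq e^{\beta(L-\tau)}h^*(x)=e^{-\beta\tau}|h(z)| .
\]
Integrating the first inequality of \eqref{apriori} along the geodesic gives
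\[
|h(x)-h(z)|\leq\varepsilon|h(z)|\int_0^Le^{-\beta\tau}\dd\tau\leq(1-e^{-\beta L})|h(z)| .
\]
Hence $|h(x)|\geq e^{-\beta L}|h(z)|=h^*(x)$.

\textbf{Step 2: existence and positivity.} If $c=0$, then $h(z_0)=0$, and \eqref{apriori} forces $h=0$ on $E$. Thus $I+tT$ is injective on $C(E)$, and it is invertible by the Fredholm alternative. So there is a harmonic function $h$ on $D$ with $h=1-tTh$. It does not vanish identically on $E$, hence $h^*>0$ everywhere. By \eqref{apriori}, $h$ has no zeros. Since $h(z_0)=1$, we conclude that $h>0$ and $|\nabla h|\leq\varepsilon h/\delta$.

\textbf{Step 3: testing against $u$.} By the definition of $R$, the function $h$ solves the Dirichlet problem with the continuous data
\[
H(\xi)=1-t\int_Eh(z)\,\langle\sigma(z),\nabla_zk(z,\xi)\rangle\frac{g(z)}{\delta(z)}\dd z .
\]
As $D$ is regular and $h>0$, we have $H\geq0$. Integration against the Martin measure $\mu$ of $u$ gives
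\[
0\leq\int_{\partial D}H\dd\mu=u(z_0)-t\int_E|\nabla u|\,h\,\frac g\delta\dd z .
\]
Finally let $E$ increase to $D$. By Harnack's inequality, a subsequence of the functions $h$ converges locally uniformly. By Fatou's lemma the limit has all three properties.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{pf1}
All the integrals of interest will be dominated by
\[
V_*(\xi,u):=\int_D|\nabla u(z)|\,\frac{g(z)}{\delta(z)}\,K_\alpha(z,\xi)\dd z .
\]
We express the size of harmonic measure through the following condition on an exponent $\kappa>0$. There is $q>0$ such that
\begin{equation}\label{pack}
\sum_i\omega(B_i)^{1+q}\lesssim r^{q\kappa}
\end{equation}
for all $r\leq1$ and all disjoint balls $B_i$ of radius $r$ centered on $\partial D$.

\begin{theorem}\label{Tstar}
There is $\xi\in\partial D$ with $V_*(\xi,u)\lesssim u(z_0)$. If \eqref{pack} holds, then the set $\{V_*(\cdot,u)<\infty\}$ has dimension at least $\kappa$ in every ball centered on $\partial D$.
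\end{theorem}

Let $h$ be given by Lemma \ref{ML}, and let $\nu_\varepsilon$ be its Martin measure. This is a probability measure. Since $|\log h(x)-\log h(z)|\leq\varepsilon\rho(x,z)$, (N1) gives
\begin{equation}\label{hgrowth}
r^{M\varepsilon}\lesssim h(A_r(\xi))\lesssim r^{-M\varepsilon},\qquad h(A_r(\hat z))\lesssim(r/\delta(z))^{M\varepsilon}h(z)\quad\text{for }r\geq\delta(z).
\end{equation}
Let $z\in\overline D$ and $\delta(z)\leq r\leq1$. By (N4), $k(A_r(\hat z),\xi)\sim1/\omega(z,r)$ for $\xi\in B(z,2r)$. Therefore
\begin{equation}\label{nuball}
\nu_\varepsilon(B(z,2r))\lesssim h(A_r(\hat z))\,\omega(z,r).
\end{equation}
Recall that $M\varepsilon\leq\alpha/8$. Summing over the annuli $|z-\xi|\sim2^j\delta(z)$, we obtain
\[
\int_{\partial D}K_\alpha(z,\xi)\dd\nu_\varepsilon(\xi)\lesssim\sum_{j\geq0}2^{-j\alpha}2^{jM\varepsilon}h(z)\lesssim h(z).
\]
Fubini's theorem and Lemma \ref{ML} now yield
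\begin{equation}\label{mean}
\int_{\partial D}V_*(\xi,u)\dd\nu_\varepsilon(\xi)\lesssim u(z_0)/\varepsilon .
\end{equation}
The choice $\varepsilon=\beta$ proves the first assertion of Theorem \ref{Tstar}.

\subsection{Localization Estimates}
As in \cite{F}, we compare the small loss of exponent with the decay of the Martin kernel.
\begin{lemma}\label{loc}
Every ball $B(\xi,r)$ with $\xi\in\partial D$ has positive $\nu_\varepsilon$-measure.
\end{lemma}
\begin{proof}
Otherwise $k\lesssim K_\alpha$ gives $h(A_t(\xi))=O(t^\alpha)$ as $t\to0$. This contradicts \eqref{hgrowth}, because $M\varepsilon<\alpha$.
\end{proof}

\subsection{Dimension Estimates}
\begin{lemma}\label{dim}
If \eqref{pack} holds, every Borel set of positive $\nu_\varepsilon$-measure has dimension at least $\kappa-(1+1/q)M\varepsilon$.
\end{lemma}
\begin{proof}
Let $(\xi_i)$ be a maximal $r$-separated subset of $\partial D$. By \eqref{nuball}, \eqref{hgrowth}, (N2) and \eqref{pack},
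\begin{align*}
\int\nu_\varepsilon(B(\xi,r))^q\dd\nu_\varepsilon(\xi)&\leq\sum_i\nu_\varepsilon(B(\xi_i,2r))^{1+q}\\
&\lesssim r^{-(1+q)M\varepsilon}\sum_i\omega(B(\xi_i,r/2))^{1+q}\lesssim r^{q\kappa-(1+q)M\varepsilon}.
\end{align*}
If $\kappa'<\kappa-(1+1/q)M\varepsilon$, the series $\sum_n\big(2^{n\kappa'}\nu_\varepsilon(B(\xi,2^{-n}))\big)^q$ is thus $\nu_\varepsilon$-integrable. Hence $\nu_\varepsilon(B(\xi,r))=O(r^{\kappa'})$ at $\nu_\varepsilon$-almost every $\xi$, and the mass distribution principle applies.
\end{proof}

By \eqref{mean} and Lemma \ref{loc}, the set $\{V_*<\infty\}$ has positive $\nu_\varepsilon$-measure in each boundary ball. Applying Lemma \ref{dim} and letting $\varepsilon\to0$ completes the proof of Theorem \ref{Tstar}.

\begin{proof}[Proof of Theorem \ref{T1}]
Off $B(z_0,\delta(z_0)/2)$ we have $|\nabla G|\lesssim g/\delta$. On this ball $|\nabla G|$ is integrable and $|\nabla u|\,k\lesssim u(z_0)$. Hence $V_G\lesssim u(z_0)+V_*$. If $|z-\xi|<a\delta(z)$, then (N2) gives $(g/\delta)K_\alpha\sim_a\delta^{1-d}$. So $V_*$ dominates \eqref{cone} as well.

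It remains to check \eqref{pack}. By (N2) and (N3), $\omega(B(\xi,r))\lesssim r^{d-2+\alpha}$, so $\kappa=d-2+\alpha$ is always admissible. On Lipschitz domains \cite{D} and on chord-arc domains \cite{DJ,S}, $\omega$ has a density $p_0\in L^{1+q}(\partial D,\mathcal H^{d-1})$ for some $q>0$. H\"older's inequality gives
\[
\omega(B_i)^{1+q}\lesssim r^{q(d-1)}\int_{B_i\cap\partial D}p_0^{1+q}\dd\mathcal H^{d-1}.
\]
Thus \eqref{pack} holds with $\kappa=d-1$.
\end{proof}

\section{Boundedness of Jones' Variational Integral}\label{pf2}
\begin{proof}[Proof of Theorem \ref{T2}]
We have just seen that $\{V_*<\infty\}$ is ultradense.

\textbf{Part 1.} Let $r=|z-\xi|$. By (N4), $k(z,\cdot)\sim k(z,\xi)$ on $\partial D\cap B(\xi,r/2)$. Together with (N2) this gives
\begin{equation}\label{pbar}
\bar p(z,\xi)\sim\frac{g(A_r(\xi))}r\,k(z,\xi)\sim\frac{g(z)}{\delta(z)}K_1(z,\xi)\leq\frac{g(z)}{\delta(z)}K_\alpha(z,\xi).
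\end{equation}
So the integral is at most a constant times $V_*$.

\textbf{Part 2.} In the setting of \cite{F}, the pole $z_0=0$ is the star center, and the points $\zeta_t:=(1-t)\zeta$, $\zeta\in\partial D$, satisfy $\delta(\zeta_t)\sim t$. The integral in question is
\begin{equation}\label{VLip}
V_{\mathrm{Lip}}(\xi,u)=\int_0^1\int_{\partial D}|\nabla u(\zeta_t)|\,k(\zeta_t,\xi)\frac{G(\xi_t)}{G(\zeta_t)}\dd\omega(\zeta)\dd t .
\end{equation}
The quotient is comparable to $g(\xi_t)/g(\zeta_t)$. By (N4), and (N3) with $y=\xi_t$, the integrand is $\lesssim|\nabla u(\zeta_t)|K_\alpha(\zeta_t,\xi)$. By subharmonicity of $|\nabla u|$, this is at most a constant times the mean of $|\nabla u|K_\alpha(\cdot,\xi)$ over $B(\zeta_t,\delta(\zeta_t)/2)$. A given point $z$ lies in that ball for a set of pairs $(\zeta,t)$ of measure $\lesssim\delta(z)\,\omega(z,\delta(z))\sim\delta(z)^{d-1}g(z)$. Fubini's theorem gives $V_{\mathrm{Lip}}\lesssim V_*$.

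\textbf{Part 3.} At a Hopf point $\inf_rg(A_r(\xi))/r>0$, so \eqref{pbar} gives $V(\xi,u)\lesssim_\xi V_*(\xi,u)$. Removing a set of dimension less than $d-1$ does not affect ultradensity. This proves the first assertion.

By the Hopf lemma of \cite{W}, $\xi$ is a Hopf point if $D$ contains a Dini paraboloid with vertex $\xi$. In coordinates centered at $\xi$, this is a set $\{x_d>|x'|\eta(|x'|)\}\cap B(0,r_0)$ with $\eta$ a Dini function. The interior Dini condition requires this at every point.

Now let $D$ be convex. Locally it is the epigraph of a convex function $\phi$ on a ball of $\mathbb R^{d-1}$, and $\mu=\Delta\phi$ is a positive Radon measure. Outside a set of dimension at most $d-3/2$ we have $\mu(B(x,r))=O(r^{d-3/2})$. At such a point $x$, let $l$ be a supporting affine function of $\phi$. The mean of $\phi-l$ over $\partial B(x,r)$ equals
\[
c_d\int_0^r\mu(B(x,t))\,t^{2-d}\dd t=O(r^{3/2}).
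\]
Since $\phi-l$ is nonnegative and subharmonic, $\phi(y)-l(y)=O(|y-x|^{3/2})$. Hence $(x,\phi(x))$ is a Hopf point.
\end{proof}

\section{Divergence on Non-Dini Domains}\label{dini}
Put $N_n:=16^n$ and $\mathcal A_n:=\{w\in\DD:1/N_n\leq1-|w|\leq2/N_n\}$ for $n\geq1$. These annuli are disjoint. The following Littlewood--Paley estimate is used in both counterexamples.

\begin{lemma}\label{LP}
Let $U$ be a bounded complex harmonic function on $\DD$. Suppose its boundary values have Fourier series $b_0+\sum_{n\geq1}b_n(t)\cos N_nt$, where $b_0$ is a constant and $b_n$ is a trigonometric polynomial of degree at most $N_n/4$. Then for all $P\geq2$,
\[
|b_n(t)|\leq C_PN_n\int_{\mathcal A_n}|\nabla U(w)|\,(1+N_n|w-e^{\ii t}|)^{-P}\dd w .
\]
\end{lemma}
\begin{proof}
Let $\chi\in C_c^\infty(1/2,2)$ equal $1$ on $[3/4,5/4]$. For $\varrho\in[1-2/N_n,1-1/N_n]$ put
\[
\Psi(s)=\sum_{m>0}\chi(m/N_n)(\ii m)^{-1}\varrho^{-m}e^{\ii ms}.
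\]
The coefficients have the form $N_n^{-1}\varphi(m/N_n)$, where $\varphi$ ranges over a bounded subset of $C_c^\infty(1/2,2)$. Poisson summation gives $|\Psi(s)|\leq C_P(1+N_n|s|)^{-P}$ for $|s|\leq\pi$. Comparing Fourier coefficients,
\[
\frac12b_n(t)e^{\ii N_nt}=\frac1{2\pi}\int_{-\pi}^\pi\partial_s\big[U(\varrho e^{\ii s})\big]\Psi(t-s)\dd s .
\]
Take absolute values and average over $\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We construct a function $U$ on $\DD$ and a conformal map $f$ whose derivative is large wherever the oscillation of $U$ slows down.

\textbf{Step 1: the coefficients.} For $j\geq4$ let
\[
I_j:=\{n\geq1:2^{-j}<\eta(N_n^{-2})\leq2^{1-j}\}.
\]
These are finite intervals of integers, and we ignore the empty ones. Since $\eta$ is not Dini, $\sum_j2^{-j}\#I_j=\infty$. Split the indices $j\geq4$ into consecutive finite intervals $J_1,J_2,\dots$ such that $S_\ell:=\sum_{j\in J_\ell}2^{-j}\#I_j\geq8^\ell$. Put
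\[
\mathcal N_\ell:=\bigcup_{j\in J_\ell}I_j,\qquad a_n:=2^{\ell-j}/S_\ell\quad\text{for }n\in I_j,\ j\in J_\ell .
\]
Then $a_n\leq1/64$, and
\begin{equation}\label{coef}
\sum_{n\in\mathcal N_\ell}a_n=2^\ell,\qquad\sum_j2^j\sum_{n\in I_j}a_n^2=\sum_\ell4^\ell/S_\ell\leq1 .
\end{equation}

\textbf{Step 2: the planar domain.} Let
\[
\psi_j(w):=\Re\sum_{n\in I_j}a_nw^{N_n},\qquad Q_j:=\max_{n\in I_j}N_n,\qquad\varrho_j:=1+1/Q_j .
\]
Let $F_j$ be holomorphic on $\{|w|<\varrho_j\}$, with $F_j(0)$ real and with $\Re F_j$ equal to $2\cosh(2^{j+1}\psi_j)$ on $|w|=\varrho_j$. The latter function is subharmonic, so $\Re F_j\geq\exp(2^{j+1}|\psi_j|)$ inside. Hence $\Phi_j:=2^{-j}\log F_j$ satisfies
\begin{equation}\label{Phi}
\Re\Phi_j\geq2|\psi_j|,\qquad|\Im\Phi_j|\leq2^{-j}\frac\pi2,\qquad|\Phi_j'(w)|\leq\frac{2^{1-j}}{\varrho_j-|w|}.
\end{equation}
For $|x|\leq1$ we have $e^{cx}\leq\cosh c+x\sinh c$, and nonempty products of distinct functions $\cos N_nt$ have mean zero. So the mean of $\exp(\sum c_n\cos N_nt)$ is at most $\prod\cosh c_n\leq\exp(\sum c_n^2/2)$. We apply this with $c_n=\pm2^{j+1}a_n\varrho_j^{N_n}$ and use $\varrho_j^{N_n}\leq e$. This gives
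\[
0\leq\Phi_j(0)\leq2^{-j}\log2+2e^2\,2^j\sum_{n\in I_j}a_n^2 .
\]
By \eqref{coef} and \eqref{Phi}, $\Phi:=\sum_j\Phi_j$ converges locally uniformly on $\DD$. The function $\theta:=\Im\Phi$ is continuous on $\overline\DD$, and $|\theta|\leq\pi/16$. Define $f$ by $f'=e^\Phi$. Then
\begin{equation}\label{fprime}
|f'|\geq\exp\Big(2\sum_j|\psi_j|\Big),\qquad\Big|\frac{f''}{f'}\Big|\leq\frac{1}{4(1-|w|)},\qquad|f'|\lesssim(1-|w|)^{-1/4}.
\end{equation}
In particular $\Re f'\geq|f'|/2\geq1/2$. Thus $f'\in H^1$, and $f$ extends continuously to $\overline\DD$ with $|f(a)-f(b)|\geq|a-b|/2$. It follows that $\Omega:=f(\DD)$ is a $C^1$ Jordan domain, with outer unit normal $ae^{\ii\theta(a)}$ at $f(a)$.

For $a,b\in\TT$ and $t=|a-b|$, \eqref{Phi} gives
\[
|\theta(a)-\theta(b)|\lesssim\sum_j2^{-j}\min(1,Q_jt).
\]
Recall that $2^{-j}<\eta(Q_j^{-2})$. The terms with $Q_j^{-2}\leq t$ have $2^{-j}<\eta(t)$, so their sum is at most $2\eta(t)$. For the other terms, concavity gives $2^{-j}Q_jt\leq\eta(t)/Q_j$, and $\sum1/Q_j<1$. Since also $t\lesssim\eta(t)$, the domain $\Omega$ is of class $C^{1,\eta}$.

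\textbf{Step 3: the function.} For $n\in\mathcal N_\ell$ define recursively
\[
v_n(t):=\sum_{m\in\mathcal N_\ell,\ m<n}a_m(1-v_m(t)^2)\cos N_mt,
\]
and let $U_\ell$ be the same sum taken over all $m\in\mathcal N_\ell$. By induction, $\deg v_n\leq N_n/8$. Adding the $m$-th term multiplies $1\pm v_m$ by $1\pm a_m(1\mp v_m)\cos N_mt$. Hence $|v_n|<1$ and $|U_\ell|<1$, and each term changes $\operatorname{artanh}v_m$ by $a_m\cos N_mt+O(a_m^2)$.

Put $w_n=(1-1/N_n)e^{\ii t}$. We have $1-|w_n|^{N_m}\leq N_m/N_n$ and $|w_n|^{N_m}\leq e^{-N_m/N_n}$. Using the first bound for $m<n$ and the second for $m\geq n$, we obtain
\[
\operatorname{artanh}v_n(t)=\sum_{j\in J_\ell}\psi_j(w_n)+O(1).
\]
As $1-v^2\geq\exp(-2|\operatorname{artanh}v|)$, the first inequality of \eqref{fprime} yields
\begin{equation}\label{balance}
|f'(w_n)|\,(1-v_n(t)^2)\gtrsim1 .
\end{equation}
Let $U$ be the harmonic extension of $2+\sum_\ell2^{-\ell}U_\ell$. It is continuous on $\overline\DD$, and $1\leq U\leq3$. Lemma \ref{LP} applies with $b_n=2^{-\ell}a_n(1-v_n^2)$ for $n\in\mathcal N_\ell$.

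\textbf{Step 4: divergence.} Fix $\zeta=e^{\ii t}$. Let $H>0$ and $\tilde U$ be $C^1$ functions on $\DD$ with
\begin{equation}\label{hyp}
|\nabla\log H|\lesssim\frac1{1-|w|},\qquad H(\varrho\zeta)\gtrsim\frac1{1-\varrho},\qquad|\nabla(\tilde U-U)|\lesssim(1-|w|)^{-1/2}.
\end{equation}
We claim that
\begin{equation}\label{div}
\int_\DD|\nabla\tilde U|\,|f'|\,H\dd w=\infty .
\end{equation}
Indeed, $\log(|f'|H)$ is Lipschitz in the hyperbolic metric. So for some $P\geq3$ and all $w\in\mathcal A_n$,
\[
|f'(w)|H(w)\gtrsim|f'(w_n)|\,N_n(1+N_n|w-\zeta|)^{-P}.
\]
By Lemma \ref{LP}, \eqref{balance} and \eqref{fprime}, for $n\in\mathcal N_\ell$,
\[
\int_{\mathcal A_n}|\nabla\tilde U|\,|f'|\,H\dd w\geq c|f'(w_n)|\big(|b_n(t)|-CN_n^{-1/2}\big)\geq c'2^{-\ell}a_n-C'N_n^{-1/4}.
\]
By \eqref{coef}, each $\ell$ contributes $c'$ to the sum of the main terms. This proves \eqref{div}.

If $d=2$, take $D=\Omega$ and $u=U\circ f^{-1}$. Then $V(f(\zeta),u)$ is a positive multiple of \eqref{div}, with $\tilde U=U$ and $H$ the Poisson kernel of $\DD$ at $\zeta$.

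\textbf{Step 5: higher dimensions.} Let $d\geq3$. Translate $\Omega$ so that $\overline\Omega\subset\{(x,y):y>1\}$, and let
\[
D:=\{(x,x')\in\mathbb R\times\mathbb R^{d-1}:(x,|x'|)\in\Omega\}.
\]
This is a bounded $C^{1,\eta}$ domain. We identify rotation invariant functions on $D$ with functions on $\Omega$. The distances to the boundary then agree, and the Laplacian becomes $\mathcal L=\Delta+\frac{d-2}y\partial_y$. Let $u$ be the harmonic function on $D$ with the same boundary values as $u_0:=U\circ f^{-1}$. It is rotation invariant, positive and continuous on $\overline D$. We verify \eqref{hyp} for $\tilde U=u\circ f$.

Put $b:=-\log|f^{-1}|$. Near $\partial\Omega$, Koebe's theorem and \eqref{fprime} give
\[
b\sim1-|w|,\qquad|\nabla b|\gtrsim b^{1/4},\qquad\delta\sim(1-|w|)|f'|\sim b/|\nabla b|\lesssim b^{3/4}.
\]
In particular $b^{-1/2}|\nabla b|\to\infty$ at the boundary. So on a thin layer $\{b<b_0\}$,
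\begin{align*}
\mathcal L(b-b^{3/2})&\leq-\tfrac34b^{-1/2}|\nabla b|^2+C|\nabla b|\leq0,\\
\mathcal L(b^{1/2})&\leq-\tfrac14b^{-3/2}|\nabla b|^2+Cb^{-1/2}|\nabla b|\leq-c/\delta .
\end{align*}
Also $|\mathcal L(u-u_0)|\lesssim|\nabla u_0|\lesssim1/\delta$. The maximum principle gives $g\lesssim b$ and $|u-u_0|\lesssim b^{1/2}$ on the layer. The interior gradient estimate for Poisson's equation then yields
\[
|\nabla(u-u_0)|\lesssim b^{1/2}/\delta+1\lesssim b^{1/2}/\delta .
\]
This is the third condition in \eqref{hyp}.

Let $\xi\in\partial D$ lie over $f(\zeta)$. Let $\bar k$ be the average of $k(\cdot,\xi)$ over all rotations of $x'$, and put $H=\bar k\circ f$. As $\bar k$ is positive and harmonic on $D$, the first condition in \eqref{hyp} holds.

For the second, let $z$ lie over $f(\varrho\zeta)$ in the meridian half-plane of $\xi$. By \eqref{fprime},
\[
|z-\xi|\leq|f'(\varrho\zeta)|\int_\varrho^1\Big(\frac{1-\varrho}{1-s}\Big)^{1/4}\dd s\lesssim\delta(z).
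\]
Hence (N2), (N4) and Harnack's inequality give $k(\cdot,\xi)\sim\delta(z)^{2-d}/g(z)$ on $B(z,\delta(z)/2)$. This ball contains a fraction $\gtrsim\delta(z)^{d-2}$ of the orbit of $z$. Thus $H(\varrho\zeta)\gtrsim1/g(z)\gtrsim1/(1-\varrho)$. Since $|\nabla u|$ is rotation invariant, \eqref{div} gives
\[
V(\xi,u)=\int_D|\nabla u|\,\bar k\dd z\gtrsim\int_\DD|\nabla\tilde U|\,|f'|\,H\dd w=\infty.\qedhere
\]
\end{proof}

\section{Divergence on Denjoy Domains}\label{denjoy}
We use the complex Riesz product of Salem and Zygmund, see \cite[Chapter V]{Z}. Its partial products are
\[
W_n(t):=\prod_{m=1}^n\Big(1+\frac\ii m\cos N_mt\Big),
\]
and $1\leq|W_n|\leq2$. Their harmonic extensions converge to a bounded harmonic function $W$ on $\DD$. Lemma \ref{LP} applies with $b_n=\ii W_{n-1}/n$ and $P=2$. Since $|b_n|\geq1/n$,
\begin{equation}\label{W}
\int_\DD|\nabla W(w)|\,\frac{1-|w|^2}{|w-\zeta|^2}\dd w=\infty\qquad\text{for every }\zeta\in\TT .
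\end{equation}
We will place $\Re W$ and $\Im W$ on the two sides of a slit. Small gaps in the slit then force every positive harmonic function to see both sides.

The integral in Theorem \ref{T4} is conformally invariant. We may therefore work with $\Omega_E:=\hat{\mathbb C}\setminus E$ for a closed set $E\subsetneq\TT$, and with the pole at $\infty$. Write $z^*=1/\bar z$. Let $G_E$ be the Green function, and let $\mathcal P_E$ be the set of positive harmonic functions on $\Omega_E$ with $h(\infty)=1$.

Call $E$ \textit{elementary} if it is a finite union of disjoint nondegenerate closed arcs. Then $\Omega_E$ is conformally equivalent to a domain bounded by finitely many analytic curves. Its Martin boundary consists of the endpoints of the arcs and of two copies of each interior point.

For bounded real functions $\phi,\psi$ on $\TT$, let $u_E[\phi,\psi]$ be the bounded harmonic function on $\Omega_E$ with boundary values $\phi+\psi$ on the inner side of $E$ and $\phi-\psi$ on the outer side. It is bounded by $\|(\phi,\psi)\|:=\|\phi\|_\infty+\|\psi\|_\infty$. The function $u_E[\phi,0]$ solves the ordinary Dirichlet problem. The function $u_E[0,\psi]$ is odd under $z\mapsto z^*$, so in $\DD$ it is the Poisson integral of $\psi\mathbf 1_E$.

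\begin{lemma}\label{step}
Let $E$ be elementary, and let $u=u_E[\phi,\psi]$ with $\phi,\psi$ smooth. Let $K_0\subset\mathbb C\setminus\TT$ be compact, $0<p<1/2$, and $\varepsilon,\lambda>0$. Then there are an elementary set $E'\subset E$, a function $u'=u_{E'}[\phi',\psi']$ with $\phi',\psi'$ smooth, and a compact set $K\subset\mathbb C\setminus\TT$ such that
\begin{enumerate}
\item $|E'|\geq(1-2p)|E|$ and $\|(\phi',\psi')\|\leq(\|(\phi,\psi)\|+p)/(1-p)$;
\item $|\nabla u'-\nabla u|+|\nabla G_{E'}-\nabla G_E|<\varepsilon$ on $K_0$;
\item $\inf_{h\in\mathcal P_{E'}}\int_K|\nabla u'|\,|\nabla G_{E'}|\,h\dd z>\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step 1: the gaps.} Let
\[
O_N:=\{e^{\ii t}:\operatorname{dist}(Nt/2\pi,\mathbb Z)<p/2\},
\]
and let $E_N$ be $E\setminus O_N$ with isolated points removed. If $|w|=1-1/N$, then $w$ and $w^*$ are joined through the nearest arc of $O_N$ by a Harnack chain whose length is bounded in terms of $p$. Combining this with the maximum principle on $\{|w|\leq1-1/N\}$, we find $C_p$, independent of $N$, such that
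\begin{equation}\label{mix}
h(z^*)\leq C_ph(z)\qquad\text{for }h\in\mathcal P_{E_N}\text{ and }\min(|z|,|z^*|)\leq1-1/N .
\end{equation}

\textbf{Step 2: the perturbation.} For a Martin boundary point $\xi$ of $\Omega_E$ put
\[
J(\xi,v):=\int_{\Omega_E}|\nabla v|\,|\nabla G_E|\,\big(k(z,\xi)+k(z^*,\xi)\big)\dd z .
\]
Let $v_1$ be the bounded harmonic function on $\Omega_E$ with boundary values $\Re W$ on the inner side of $E$ and $\Im W$ on the outer side. Let
\[
v_2:=\Re\sum\exp\Big(\ii\log\frac{z-e}{z-e'}\Big),
\]
where the sum runs over the arcs of $E$, with endpoints $e,e'$. Each logarithm has a branch on $\Omega_E$ with bounded imaginary part, so $v_2$ is bounded. Put $v:=u+\tau_1v_1+\tau_2v_2$ with $\tau_1>0$.

Suppose that $\xi$ lies over an interior point $\zeta$ of an arc. Near $\zeta$ we have $|\nabla G_E|\gtrsim1$ on both sides, by Hopf's lemma. The function $k(w,\xi)+k(w^*,\xi)$ dominates a multiple of the Poisson kernel of $\DD$ at $\zeta$. Moreover $v(w)+\ii v(w^*)-\tau_1W(w)$ has smooth boundary values near $\zeta$, and hence a bounded gradient there. In \eqref{W} the integrand is bounded away from any neighborhood of $\zeta$. Therefore $J(\xi,v)=\infty$.

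Suppose next that $\xi$ is an endpoint. Open the slit by a square root, so that $\xi$ becomes the center $0$ of a half-disk with coordinate $s$. Then $|\nabla G_E|\sim1$ and $|\nabla v_2|\sim1/|s|$ near $0$, and $k\sim1/|s|$ in a sector. Hence $J(\xi,v_2)=\infty$. The functions with $J(\xi,\cdot)<\infty$ form a vector space, so $J(\xi,v)=\infty$ for all but at most one value of $\tau_2$.

There are only finitely many endpoints. We can thus choose $\tau_1,\tau_2$ so that $J(\cdot,v)\equiv\infty$. We take them so small that $|\nabla v-\nabla u|<\varepsilon/2$ on $K_0$, and that the data of $v$ have norm at most $\|(\phi,\psi)\|+p$.

Exhaust $\mathbb C\setminus\TT$ by compact sets. The truncated integrals $J$ are continuous in $\xi$ and increase to $\infty$. By compactness of the Martin boundary they do so uniformly. By the Martin representation there is therefore a compact set $K\subset\mathbb C\setminus\TT$ with
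\[
\int_K|\nabla v|\,|\nabla G_E|\,\big(h(z)+h(z^*)\big)\dd z\geq(1+C_p)(\lambda+1)\qquad\text{for all }h\in\mathcal P_E .
\]
Functions in $\mathcal P_{E_N}$ restrict to functions in $\mathcal P_E$. So for all large $N$, \eqref{mix} gives
\begin{equation}\label{big}
\int_K|\nabla v|\,|\nabla G_E|\,h\dd z\geq\lambda+1\qquad\text{for all }h\in\mathcal P_{E_N}.
\end{equation}

\textbf{Step 3: approximation.} Mollify the data of $v$. This does not increase their norm, and it gives a function $v'=u_E[\phi',(1-p)\psi']$, with $\phi',\psi'$ smooth, whose gradient is as close to $\nabla v$ on $K\cup K_0$ as we wish. We claim that as $N\to\infty$,
\[
u_{E_N}[\phi',\psi']\to v'\quad\text{and}\quad G_{E_N}\to G_E\qquad\text{locally uniformly on }\mathbb C\setminus\TT .
\]
For the odd parts this holds because $\mathbf 1_{E_N}\to(1-p)\mathbf 1_E$ weak$^*$ in $L^\infty$.

For the even parts and the Green functions, note that $|E_N\cap B(\zeta,r)|\geq r/4$ whenever $\zeta\in E$ and $C/N\leq r\leq r_E$, for some $r_E>0$. In each dyadic step between these radii, Brownian motion hits $E_N$ with probability bounded below. So when started at $\zeta$, it leaves $B(\zeta,r)$ before hitting $E_N$ with probability $O((Nr)^{-a})$, for an absolute constant $a>0$. Also $G_{E_N}(z)\leq\log(1+|z|)-\log\operatorname{cap}E_N$, and these capacities are bounded below because the lengths $|E_N|$ are. Hence $u_{E_N}[\phi',0]\to\phi'$ and $G_{E_N}\to0$ uniformly on $E$. The maximum principle on $\Omega_E$ proves the claim.

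The functions in $\mathcal P_E$ are uniformly bounded on $K$. By \eqref{big}, the set $E'=E_N$ thus has properties 1--3 once $N$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Start with a half circle and $u=0$. Apply Lemma \ref{step} repeatedly, with $p=4^{-j}$ and $\lambda=j$ in the $j$-th step. This produces decreasing elementary sets $E^{(j)}$, functions $u_j$ and compact sets $K_j$. In each step let $K_0$ be the union of the earlier sets $K_i$. Choose $\varepsilon$ so small that the finitely many strict inequalities
\[
\inf_{h\in\mathcal P_{E^{(i)}}}\int_{K_i}|\nabla u_j|\,|\nabla G_{E^{(j)}}|\,h\dd z>i,\qquad i\leq j,
\]
are preserved.

By property 1, the set $E:=\bigcap_jE^{(j)}$ has positive length and the $u_j$ are uniformly bounded. Hence $G_{E^{(j)}}$ increases to $G_E$, and a subsequence of $(u_j)$ converges locally uniformly to a bounded harmonic function $u$ on $\Omega_E$. Every $h\in\mathcal P_E$ restricts to an element of $\mathcal P_{E^{(i)}}$. Therefore
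\[
\int_{K_i}|\nabla u|\,|\nabla G_E|\,h\dd z\geq i\qquad\text{for all }i .
\]
Add a constant to make $u$ positive. A M\"obius map sending $\TT$ to $\mathbb R\cup\{\infty\}$, and a point of $E$ to $\infty$, completes the proof.
\end{proof}

\end{document}
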